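# A cube complex for locally finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks, Kropholler, Leary and Thomas proved that a locally finite group $G$ of cardinality $\aleph_n$ has an $(n+1)$-dimensional classifying space for proper actions. We give a short proof by writing down a fundamental domain inside an infinite cube. The domain does not depend on the group, and no equivariant homotopy theory is needed. The same complex gives short proofs of their two main cohomological theorems. One of these extends from $n=1$ to all $n$: for every abelian group $A$, the group $H^{n+1}(G,AG)$ contains $A^{\aleph_n}$.

## 1. Results and background

We work in ZFC. The letters $d,n$ denote nonnegative integers, and contractible spaces are nonempty. For an abelian group $A$, we regard $AG=\mathbb ZG\otimes_{\mathbb Z}A$ as the module of finitely supported functions $G\to A$.

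The main theorem of [DKLT] is the following (Theorem 2.6 there, in the general form of Theorem 2.8).

**Theorem A.** *Let $G$ be a group generated by fewer than $\aleph_d$ elements. There is a $d$-dimensional $G$-CW-complex $X$ with finitely generated stabilizers such that $X^H$ is contractible whenever $H$ is a subgroup of a finitely generated subgroup of $G$.*

*In particular, a locally finite group of cardinality $\aleph_n$ has an $(n+1)$-dimensional $\underline EG$.*

The main algebraic results of [DKLT] are Theorems 3.10 and 5.4. They are, respectively, Corollary B and the case $n=1$ of Theorem C.

**Corollary B.** *Let $G$ be locally finite with $|G|<\aleph_d$. Let $M$ be a $\mathbb ZG$-module with $H^i(F,M)=0$ for all finite $F\le G$ and all $i>0$, for example $M=AG$. Then $H^i(G,M)=0$ for all $i>d$.*

**Theorem C.** *Let $G$ be locally finite of cardinality $\aleph_n$, and let $A$ be an abelian group. Then $H^{n+1}(G,AG)$ has a subgroup isomorphic to $A^{\aleph_n}$, and has cardinality $|A|^{\aleph_n}$.*

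### Previous work

The proof of Theorem A in [DKLT] is a topological form of an argument of Auslander [A]. It chooses classifying spaces for a continuous chain of subgroups. It obtains maps between them from the equivariant Whitehead and cellular approximation theorems, and then forms a transfinite sequence of equivariant pushouts of induced mapping cylinders. Lück and Weiermann [LW, §4] treat general directed unions, also by assembling models for the subgroups.

Theorem C is standard for $n=0$ [DKLT, Theorem 4.5]. The proof for $n=1$ in [DKLT, §5] uses a specially adapted two-complex, the proof of Holt's one-end theorem [H], and a partition of $\omega_1$ into stationary sets. For general $n$ the statement is Conjecture 1.6 of [DKLT], which refines the nonvanishing part of a conjecture of Holt [H]. For arbitrary locally finite $G$ and $n\ge2$, the best result I know is that $|H^{n+1}(G,AG)|\ge 2^{\aleph_n}$ for $A\neq0$ is *consistent* with ZFC. This is due to Kropholler and Thomas [KT], as extended in [DKLT, 1.5(5)].

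### What is new

Our proof of Theorem A, contained entirely in Section 2, keeps Auslander's induction on cardinality but removes the group and all the maps from it. The induction becomes a single formula, (1), for a subcomplex of a cube. The group enters once, at the end, and the only topological input is the elementary fact (N) below.

Our proof of Theorem C gives explicit cocycles. It needs neither the one-end theorem nor stationary sets. To my knowledge the theorem is new for $n\ge 2$. We do not address the remaining part of Holt's conjecture, that $H^i(G,AG)=0$ for $i\le n$.

Several ingredients have precedents. Lemma 1 is a cubical relative of Bergfalk's tail-acyclic complexes [B]. The passage from a fundamental domain to a $G$-space is the standard basic construction [BH, II.12]. Lemma 2 adapts Kuratowski's free set argument [K]. Dimension counts, which we use in Lemma 3, also appear in [KT].

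## 2. Proof of Theorem A

We use the simplest case of the nerve lemma.

> **(N)** A CW-complex is contractible if it is the union of a nonempty family of subcomplexes in which every nonempty finite subfamily has contractible intersection.

For two subcomplexes, collapsing contractible subcomplexes gives $B\cup C\simeq (B\cup C)/C=B/(B\cap C)\simeq B$. Finite families follow by induction on their size. The general case follows because every map from a sphere lands in a finite union, so all homotopy groups vanish.

### The fundamental domain

For a set $S$, let $Q(S)$ be the cube of finitely supported functions $S\to[0,1]$, with its CW topology. It has one open cell $(I,J)$ for each pair of disjoint finite subsets of $S$. On this cell the coordinates in $I$ lie in $(0,1)$, those in $J$ equal $1$, and the rest equal $0$. The cell has dimension $|I|$, and its codimension-one faces are
$$(I\setminus\{s\},\,J)\quad\text{and}\quad(I\setminus\{s\},\,J\cup\{s\})\qquad(s\in I).$$

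An *upset* on $S$ is a nonempty collection $U$ of finite subsets of $S$ that is closed under taking finite supersets. For a subcomplex $K\subseteq Q(S)$, let $K[U]$ be the union of the cells $(I,J)$ of $K$ with $J\in U$. This is a subcomplex, because passing to a face can only enlarge $J$.

Call $K$ *$d$-good* if

* $K$ has dimension at most $d$ and contains the $(d-1)$-skeleton of $Q(S)$, and
* $K[U]$ is contractible for every upset $U$ on $S$.

**Lemma 1.** *If $|S|<\aleph_d$, then $Q(S)$ has a $d$-good subcomplex.*

*Proof.* We use induction on $d$. If $d=0$, then $S$ is finite and belongs to every upset, so the single vertex $(\varnothing,S)$ is $0$-good.

Let $d\ge1$, and identify $S$ with the initial ordinal $\kappa=|S|$. Each $\alpha<\kappa$, regarded as the set of its predecessors, has cardinality less than $\aleph_{d-1}$. So induction gives a $(d-1)$-good subcomplex $Y_\alpha\subseteq Q(\alpha)$.

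Define an increasing chain of subcomplexes $K_\alpha\subseteq Q(\alpha)$, for $\alpha\le\kappa$, as follows. Let $K_0$ be the point $Q(\varnothing)$, take unions at limit ordinals, and in $Q(\alpha+1)=Q(\alpha)\times[0,1]$ put
$$K_{\alpha+1}=\bigl(K_\alpha\times\{0,1\}\bigr)\ \cup\ \bigl(Y_\alpha\times[0,1]\bigr).\tag{1}$$

We show by induction that each $K_\alpha$ is $d$-good. This is clear for $K_0$. The first condition passes to unions, and it is preserved by (1) because $Y_\alpha$ satisfies it for $d-1$. Note that it implies $Y_\alpha\subseteq K_\alpha$.

For the second condition, let $U$ be an upset on $\alpha+1$, and put
$$U_0=\{J\subseteq\alpha: J\in U\},\qquad U_1=\{J\subseteq\alpha:J\cup\{\alpha\}\in U\}.$$
Then $U_1$ is an upset on $\alpha$ containing $U_0$, and
$$K_{\alpha+1}[U]=\bigl(K_\alpha[U_0]\times\{0\}\bigr)\cup\bigl(Y_\alpha[U_0]\times[0,1]\bigr)\cup\bigl(K_\alpha[U_1]\times\{1\}\bigr).$$
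If $U_0$ is empty, only the last piece is present, and it is contractible. Otherwise $U_0$ is an upset. We then have two contractible complexes joined by a cylinder on a contractible subcomplex of both, and the result is contractible by two applications of (N).

Finally, let $U$ be an upset on a limit ordinal $\lambda$. For all sufficiently large $\alpha<\lambda$, the members of $U$ contained in $\alpha$ form an upset on $\alpha$. So $K_\lambda[U]$ is the union of a chain of contractible subcomplexes, and (N) applies.

Thus $K=K_\kappa$ is $d$-good. ∎

### The group action

Let $(F_s)_{s\in S}$ be finitely generated subgroups that generate $G$, with $|S|<\aleph_d$; cyclic subgroups will do. For $J\subseteq S$ write $G_J=\langle F_s:s\in J\rangle$. Take $K$ from Lemma 1 and put
$$X=(G\times K)/\!\sim,\qquad (g,x)\sim(g',x)\iff g^{-1}g'\in G_J,$$
where $(I,J)$ is the cell containing $x$.

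The group $G_J$ can only grow on passing to a face. Hence $X$ is a $G$-CW-complex of dimension at most $d$, whose stabilizers are conjugates of the finitely generated groups $G_J$. It is covered by the subcomplexes $gK$, $g\in G$, each of which is a copy of $K$.

Let $H$ lie in a finitely generated subgroup of $G$, and cover $X^H$ by the subcomplexes $X^H\cap gK$. Let $g_1,\dots,g_r\in G$, with $r\ge1$. The cell $g_1(I,J)$ lies in $X^H\cap g_1K\cap\dots\cap g_rK$ exactly when
$$G_J\ \supseteq\ g_1^{-1}Hg_1\cup\{g_1^{-1}g_2,\dots,g_1^{-1}g_r\}.$$
The right side lies in a finitely generated subgroup, so the finite sets $J$ with this property form an upset $U$. The intersection is therefore a copy of $K[U]$, which is contractible. By (N), $X^H$ is contractible.

If $\dim X<d$, multiplying by a cube with trivial action makes the dimension exactly $d$. This proves Theorem A. ∎

## 3. Proof of Corollary B

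Let $G$ be locally finite. The cellular chain complex of $X$ resolves $\mathbb Z$ by direct sums of modules $\mathbb Z[G/G_J]$ with $G_J$ finite. By Shapiro's lemma and the hypothesis,
$$\operatorname{Ext}^i_{\mathbb ZG}(\mathbb Z[G/G_J],M)=H^i(G_J,M)=0\qquad(i>0).$$
So this resolution computes $H^*(G,M)$. That is, $H^*(G,M)$ is the cohomology of
$$C^i=\operatorname{Hom}_{\mathbb ZG}(C_i(X),M)=\prod_{(I,J)\in K,\ |I|=i}M^{G_J},\tag{2}$$
with the cubical coboundary of $K$. These groups vanish for $i>d$.

The module $AG$ satisfies the hypothesis because, over a finite subgroup, it is induced from the trivial group and hence coinduced. So does any module on which the orders of the finite subgroups act invertibly. ∎

## 4. Proof of Theorem C

Now let $G$ be locally finite of cardinality $\aleph_n$. Put $M=AG$ and $S=\omega_n$, and let $K$ be the $(n+1)$-good complex constructed in Lemma 1. We shall place cocycles along certain rays of top-dimensional cubes, and detect them by counting cosets.

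### Rays

A *ray* of $K$ is a pair $\rho=(I,T)$, consisting of an $n$-element set $I\subseteq S$ and a sequence $T=(t_0,t_1,\dots)$ of distinct elements of $S\setminus I$, obtained by the following recursion.

* For $n=0$, the only ray is $(\varnothing,(0,1,2,\dots))$.
* For $n\ge1$, the rays are the pairs $(I\cup\{\alpha\},T)$, where $\omega_{n-1}\le\alpha<\omega_n$ and $(I,T)$ is a ray of $Y_\alpha$.

Here $Y_\alpha$ is the complex constructed in Lemma 1 using its own identification of the set $\alpha$ with $\omega_{n-1}$. We also write $T$ for the set of terms of the sequence, and put
$$T_k=\{t_0,\dots,t_{k-1}\},\qquad \sigma_{\rho,k}=(I\cup\{t_k\},\,T_k).$$
By (1) and induction on $n$, each $\sigma_{\rho,k}$ is an $(n+1)$-cell of $K$. Distinct pairs $(\rho,k)$ give distinct cells, because at each step of the recursion $\alpha$ is the largest index of a varying coordinate. In particular, there are at most $\aleph_n$ rays.

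**Lemma 2.** *Let $\gamma\in S$, and let $f$ assign a finite set $f(E)\subseteq S$ to each finite $E\subseteq S$. There is a ray $(I,T)$ with $\gamma\in T$ such that*
$$s\notin f(E)\quad\text{whenever } s\in I \text{ and } E\subseteq (I\cup T)\setminus\{s\}\text{ is finite.}$$

*Proof.* For $n=0$ there is nothing to prove. Let $n\ge1$. Since $\omega_n$ is regular and uncountable, closing off in $\omega$ steps gives an ordinal $\alpha<\omega_n$, larger than $\gamma$ and $\omega_{n-1}$, such that $f(E)\subseteq\alpha$ for all finite $E\subseteq\alpha$. Apply the inductive hypothesis to $Y_\alpha$, $\gamma$ and
$$f'(E)=\alpha\cap\bigl(f(E)\cup f(E\cup\{\alpha\})\bigr),$$
obtaining a ray $(I,T)$. Then $(I\cup\{\alpha\},T)$ is as required. The condition for $s=\alpha$ holds by the choice of $\alpha$. For $s\in I$ it holds because $s\notin f'(E\setminus\{\alpha\})$. ∎

### Counting cosets

For a finite subgroup $H$, write $\widehat H=\sum_{h\in H}h$. Note that $M^H$ consists of the finitely supported functions that are constant on each right coset $Hy$.

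**Lemma 3.** *Let $F,H,H'$ be finite subgroups of $G$, and put $P=F\cap H$. Let $P_1,\dots,P_n$ be subgroups between $P$ and $F$. Suppose that*
$$[P_i:P]>n\ \text{ for all } i,\qquad |H'|>(n+1)\,|\langle F,H\rangle|.$$
*If $a\in A$ and $x\in G$ satisfy $a\widehat Hx\in W:=M^{H'}+\sum_iM^{P_i}$, then $a=0$.*

*Proof.* Put $D=\langle F,H\rangle$ and $L=\langle D,H'\rangle$. Let $u$ run through representatives of the cosets $Pu$ in $F$, and $v$ through representatives of the cosets $Dv$ in $L$. The products $uv$ lie in distinct right cosets of $H$: if $Huv=Hu'v'$, then $v=v'$, and so $u'u^{-1}\in F\cap H=P$. They form a set $\Omega$ of size $N=[F:P][L:D]$.

The set $\Omega$ meets at most $[F:P_i][L:D]\le N/(n+1)$ right cosets of each $P_i$, and at most $[L:H']<N/(n+1)$ right cosets of $H'$. This makes fewer than $N$ cosets $C$ in all. Hence the equations
$$\sum_{y\in\Omega\cap C}z_y=0$$
have a nonzero integer solution $(z_y)_{y\in\Omega}$, which we may take to have greatest common divisor $1$.

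The homomorphism $M\to A$ given by $w\mapsto\sum_{y\in\Omega} z_y\,w(y)$ vanishes on $W$. Since $W$ is closed under right multiplication by $G$, it contains $a\widehat Hy$ for each $y\in\Omega$. This element maps to $z_ya$. So $z_ya=0$ for all $y$, and $a=0$. ∎

### The generators

Enumerate $G=\{g_s:s<\omega_n\}$, and choose the subgroups $F_s$ of Section 2 recursively. The group $G_{<s}=\langle F_t:t<s\rangle$ has cardinality less than $\aleph_n$, and hence infinite index. Let $F_s$ be generated by $g_s$ and $n+2$ elements from distinct cosets of $G_{<s}$.

Then $[F_s:F_s\cap G_{<s}]\ge n+2$, and the sets $F_s\setminus G_{<s}$ are nonempty and pairwise disjoint. A finite subgroup meets only finitely many of these sets. It follows that:

* (i) $G_T$ is infinite whenever $T\subseteq S$ is infinite;
* (ii) for each finite $H\le G$, only finitely many $s$ satisfy $[F_s:F_s\cap H]\le n$.

### The cocycles

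For each ray $\rho=(I,T)$ and each $k\geq 0$, use (i) to choose $k^+>k$, depending also on $\rho$, with
$$|G_{T_{k^+}}|>(n+1)\,|G_{I\cup T_k}|.\tag{3}$$
For each triple $(\rho,k,\beta)$ with $\beta\in T_k$, choose $x_{\rho,k,\beta}\in G$ so that the finite cosets
$$Z_{\rho,k,\beta}=G_{I\cup T_{k^+}}\,x_{\rho,k,\beta}$$
are pairwise disjoint. This can be done by listing the triples in order type at most $\omega_n$, since at each stage fewer than $\aleph_n$ choices are excluded.

For $\phi\in A^S$, define a cochain $c_\phi\in C^{n+1}$ in (2) by
$$c_\phi(\sigma_{\rho,k})=\sum_{\beta\in T_k}\phi(\beta)\,\widehat{G_{T_k}}\,x_{\rho,k,\beta},$$
and let it vanish on all other cells. Here $\sigma_{\rho,k}$ has the product orientation, with $t_k$ first and $I$ in increasing order. Since $C^{n+2}=0$, each $c_\phi$ is a cocycle. We obtain a homomorphism
$$A^S\to H^{n+1}(G,AG),\qquad\phi\mapsto[c_\phi].$$

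### Injectivity

Suppose that $c_\phi=\delta b$ with $b\in C^n$, and fix $\gamma\in S$. We show that $\phi(\gamma)=0$.

For finite $E\subseteq S$, let $f(E)$ consist of

* all $s$ with $[F_s:F_s\cap G_E]\le n$, and
* all elements of $I$, for each ray $\rho=(I,T)$ such that some $Z_{\rho,k,\beta}$ meets the support of $b(\tau)$ for some $n$-cell $\tau$ of $Q(E)$.

This set is finite, by (ii) and because the cosets are disjoint and the supports are finite. Let $\rho=(I,T)$ be the ray given by Lemma 2. Writing $I_{s,k}=(I\setminus\{s\})\cup\{t_k\}$, the coboundary formula reads
$$c_\phi(\sigma_{\rho,k})=b(I,T_{k+1})-b(I,T_k)+\sum_{s\in I}\pm\Bigl(b(I_{s,k},T_k\cup\{s\})-b(I_{s,k},T_k)\Bigr).\tag{4}$$

Put $P=G_I\cap G_T$, a finite group, and put $P_s=\langle P,F_s\rangle\le G_I$ for $s\in I$. Choose $l$ with $\gamma\in T_l$ and $P\le G_{T_l}$. For $s\in I$ we have $s\notin f(T_l)$, so
$$[P_s:P]\ \ge\ [F_s:F_s\cap P]\ \ge\ [F_s:F_s\cap G_{T_l}]\ >\ n.\tag{5}$$

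Choose $m\ge l$ such that $Z=Z_{\rho,m,\gamma}$ misses the finite support of $b(I,T_l)$. Sum (4) over $l\le k<m^+$, so that the first two terms on the right telescope to $b(I,T_{m^+})-b(I,T_l)$. Then restrict every function to $Z$, that is, set it to zero outside $Z$. This has the following effects.

1. The left side becomes $\phi(\gamma)\widehat{G_{T_m}}x_{\rho,m,\gamma}$, because the cosets are disjoint.
2. The term $b(I,T_l)$ disappears, by the choice of $m$.
3. Each term $b(I_{s,k},T_k)$ disappears. Otherwise $s\in f(I_{s,k}\cup T_k)$, contrary to the choice of the ray.
4. The term $b(I,T_{m^+})$ is fixed by $G_{T_{m^+}}$, and each term $b(I_{s,k},T_k\cup\{s\})$ is fixed by $P_s$. Their restrictions are fixed too, because these groups lie in $G_{I\cup T_{m^+}}$ and so preserve $Z$.

Therefore
$$\phi(\gamma)\,\widehat{G_{T_m}}\,x_{\rho,m,\gamma}\ \in\ M^{G_{T_{m^+}}}+\sum_{s\in I}M^{P_s}.$$
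Apply Lemma 3 with $F=G_I$, $H=G_{T_m}$ and $H'=G_{T_{m^+}}$. We have $F\cap H=P$ since $m\ge l$, and the numerical hypotheses are (3) and (5). We conclude that $\phi(\gamma)=0$.

Thus $A^{\aleph_n}$ embeds in $H^{n+1}(G,AG)$. Finally, $K$ has $\aleph_n$ cells and $AG\subseteq A^G$, so $|C^{n+1}|\le|A|^{\aleph_n}$. This proves Theorem C. ∎

Theorem C also settles Conjecture 1.7 of [DKLT], which goes back to Holt.

**Corollary D.** *Let $G$ be locally finite, and let $R$ be a nonzero ring in which the order of every finite subgroup of $G$ is invertible. Then $\operatorname{cd}_RG=n+1$ if $|G|=\aleph_n$, and $\operatorname{cd}_RG=\infty$ if $|G|\ge\aleph_\omega$.*

*Proof.* For every $RG$-module $V$ we have $\operatorname{Ext}^*_{RG}(R,V)=H^*(G,V)$. If $|G|=\aleph_n$, Corollary B gives the upper bound, and Theorem C with $A=R$ gives the lower bound. If $|G|\ge\aleph_\omega$, then $G$ has a subgroup of cardinality $\aleph_n$ for every $n$, and $\operatorname{cd}_R$ does not increase on passing to subgroups. ∎

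## References

[A] M. Auslander, *On the dimension of modules and algebras. III. Global dimension*, Nagoya Math. J. 9 (1955), 67–77.

[B] J. Bergfalk, *The first omega alephs: from simplices to trees of trees to higher walks*, arXiv:2008.03386.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[DKLT] W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, *Classifying spaces for proper actions of locally finite groups*, J. Group Theory 5 (2002), 453–480. Numbering follows arXiv:math/0111283.

[H] D. F. Holt, *Uncountable locally finite groups have one end*, Bull. London Math. Soc. 13 (1981), 557–560.

[K] C. Kuratowski, *Sur une caractérisation des alephs*, Fund. Math. 38 (1951), 14–17.

[KT] P. H. Kropholler and S. Thomas, *The consistency of Holt's conjectures on cohomological dimension of locally finite groups*, J. London Math. Soc. 55 (1997), 76–86.

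[LW] W. Lück and M. Weiermann, *On the classifying space of the family of virtually cyclic subgroups*, arXiv:math/0702646.
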